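\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bB{\mathbb{B}}
\def\bF{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\W{\mathcal{W}}
\def\sU{\mathsf{U}}
\def\bS{\mathbf{S}}
\def\one{\mathbf{1}}
\def\wt{\widetilde}
\def\e{\epsilon}
\DeclareMathOperator{\gap}{gap}
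\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}

\title[Convergence of Nash Equilibria on Large Networks]{Convergence of Nash Equilibria on Large Networks: a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stochastic differential games on dense or sparse networks whose individual links are weak, with no monotonicity, convexity or uniqueness assumption. If the networks converge in the action sense of Backhausz and Szegedy, then the limits of open-loop approximate Nash equilibria form exactly the equilibrium set of a mean field game on the limiting operator. For undirected networks we prove the converse: the equilibria of all smooth one-dimensional games converge only if the networks action converge. For dense graphs, convergence in cut distance is therefore necessary as well as sufficient. We also construct one game whose convergence along a sequence of undirected networks implies the convergence of every game.
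\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Lasry and Lions \cite{LL} and Huang, Malham\'e and Caines \cite{HMC} proposed mean field games as a model for the Nash equilibria of many weakly interacting players. For symmetric games the model has been justified through the master equation \cite{CDLL}, through propagation of chaos for forward-backward equations \cite{LT}, and through compactness \cite{Fi,La16,La20}. The last approach does not need uniqueness. In particular, Lacker \cite{La16} identified the limits of open-loop approximate Nash equilibria with the weak equilibria of \cite{CDL}.

When the players sit on a network, one must also decide in what sense the networks should converge. Bayraktar, Wu and Zhang \cite{BWZ} proved convergence of equilibria for a strongly dissipative model on dense graphs that converge in cut norm; see also \cite{ACL,CH,LS} for graphon games. The most complete dense result known to us is due to Djete \cite{Dj}, who characterizes the limits of closed-loop approximate equilibria with a graphon limit, allowing common noise and moderate interactions. On sparse networks of diverging degree, Cirant, Jackson and Redaelli \cite{CJR} prove convergence under semi-monotonicity. Caines and Huang \cite{CH26} construct approximate equilibria from a sparse limit model, and Neuman and Tuschmann \cite{NT} treat locally convergent graphs. For uncontrolled particles, Jabin, Poyato and Soler \cite{JPS} obtained a subsequential limit on arbitrary networks with bounded row and column sums and vanishing weights, and operator limits are used in \cite{GK,ST}. Two questions remain. What is the limit of a non-monotone game on a general sparse network, such as a hypercube or a lattice with growing interaction range? And which convergence of networks is actually needed? We answer both.

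We study the game in which player $i\in\{1,\dots,n\}$ controls
\begin{align}\label{eq:nplayer}
\begin{cases}
dX^i_t=b(t,X^i_t,M^i_t,\alpha^i_t)\,dt+\sigma\,dW^i_t,\qquad X^i_0=\xi^i,\\
M^i_t=\sum_{j=1}^nA_n(i,j)\,\varphi(X^j_t),
\end{cases}
\end{align}
and minimizes the expectation of
\begin{align}\label{eq:cost}
c^i=\int_0^Tf(t,X^i_t,M^i_t,\alpha^i_t)\,dt+g(X^i_T,M^i_T).
\end{align}
The function $\varphi$ is Banach space valued, so $M^i_t$ may be the weighted empirical measure of the neighbours of $i$. The matrices $A_n$ have bounded absolute row and column sums and satisfy $\sum_{i,j}A_n(i,j)^2=o(n)$. For a graph normalized by its maximal degree, this holds as soon as that degree diverges, however slowly.

The relevant notion turns out to be the action convergence of Backhausz and Szegedy \cite{BS}. Theorem~\ref{thm:conv} shows that if $A_n$ action converges to an operator $A$, then for every game the limits of approximate Nash equilibria form exactly the equilibrium set of a mean field game on $A$. Every sequence of networks has an action convergent subsequence, so this is a limit theory for games on networks as general as those of \cite{JPS}. Theorem~\ref{thm:iff} shows that for undirected networks
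\begin{align*}
(A_n)\text{ action converges}
&\iff\text{the equilibria of every game converge}\\
&\iff\text{the equilibria of every smooth scalar game converge}\\
&\iff\text{the equilibria of one fixed scalar game $\Gamma_*$ converge.}
\end{align*}
A scalar game has dynamics $dX=\alpha\,dt+dW$ on $\R$, running cost $\alpha^2/2$, and interaction only through the terminal cost. It follows that for dense graphs the cut distance cannot be replaced by any weaker notion. It also follows that regular graphs of diverging degree have the classical mean field limit for all games if and only if they are quasirandom (Corollary~\ref{cor:iff}). The equivalence is a counterpart for games, valid also for sparse networks, of the characterization of dense graph convergence by spin models in \cite{BCLSV}.

The main difficulty in the direct part is that $A$ need not be compact. The family $(M^i)_i$ is then not a continuous function of any empirical measure with labels, and the compactness arguments used for graphons do not apply. Moreover, the players may coordinate on arbitrary functions of all $n$ noises. We run the $n$-player game along every branch of a sampled scenario tree of bounded size, and condition on the fields observed in the whole tree. These fields carry only $o(n)$ bits, so the conditional laws form an approximate mean field equilibrium whose public signal is the choice of a branch. Such an equilibrium has bounded complexity, and can be moved to any operator that is close in the action metric. Sampled trees come from numerical dynamic programming \cite{BG,KMN}. The covering estimate is in the spirit of Basak and Mukherjee \cite{BM}, and conditioning on a low-entropy approximation of the fields was used for Gibbs measures by Austin \cite{Au}. For the converse, we encode equations $u=\Phi(Au)$ in scalar games and prove that their approximate solutions determine $A$.

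We work with open-loop controls, bounded coefficients and identically distributed initial states, and we obtain no rates. As in \cite{La16}, the results describe all approximate equilibria. They apply to exact equilibria, but do not say which limits the exact ones select.

Section 2 introduces the model and the limiting game. Section 3 proves stability with respect to the operator, and Section 4 compares the $n$-player game with the mean field game on the same network. Section 5 contains the convergence theorem and Section 6 its converse. Two approximation arguments are given in the appendices.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\cC=C([0,T];\R^d)$, and $\Delta_r$ for the simplex of probability vectors in $\R^r$. The set $[n]$ always carries the uniform probability, so that $\|u\|_1=\frac1n\sum_i\|u(i)\|$. The law of a random variable is $\cL(\cdot)$. For a Polish space $E$ with a bounded metric, $\cP(E)$ carries the $1$-Wasserstein distance $\W$. Shannon entropy, mutual information and relative entropy are $\Ent$, $I$ and $\KL$. Constants $C$ depend only on the game and, in Sections 3 and 4, on the fixed finite model. Constants $C_\eta$ may also depend on $\eta$.

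\section{Network games and the limiting system}

\subsection{Networks}

\begin{definition}
An \emph{operator} is a linear map $A:L^1(V)\to L^1(V)$, over a probability space $(V,\cV,\nu)$, which is a contraction in both $L^1$ and $L^\infty$. A \emph{network} is an operator $A_n$ on $[n]$, that is, a real matrix whose absolute row and column sums are at most $1$. It is \emph{undirected} if it is symmetric. A sequence of networks, indexed by an infinite set of integers $n$, is \emph{diffuse} if
\[
q(A_n):=\frac1n\sum_{i,j=1}^nA_n(i,j)^2\to0 .
\]
\end{definition}

Any other fixed bound on the row and column sums can be absorbed into $\varphi$. An operator extends to a contraction of $L^1(V;B)$ for each separable Banach space $B$, through $A(\sum_ay_a\one_{S_a})=\sum_ay_aA\one_{S_a}$. If $u$ takes values in a closed absolutely convex set, then so does $Au$. Indeed, such a set is a countable intersection of sets $\{|\ell|\le1\}$ with $\ell\in B^*$, and $\ell(Au)=A\ell(u)$.

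Let $D_k(A)\subset\cP([-1,1]^{2k})$ be the closure of the set of laws $\cL(u,Au)$ under $\nu$, where $u:V\to[-1,1]^k$ is measurable. With $d_H$ the Hausdorff distance, put
\[
d_M(A,A')=\sum_{k\ge1}2^{-k}d_H\big(D_k(A),D_k(A')\big).
\]
Convergence in this pseudometric is called \emph{action convergence}. (The L\'evy--Prokhorov distance is used in \cite{BS} in place of $\W$, which makes no difference on a cube.) We need two results from \cite[Theorems 1.1 and 1.2]{BS}.
\begin{enumerate}
\item[(F1)] Every sequence of operators has a subsequence which action converges to an operator.
\item[(F2)] For graphons, that is, symmetric measurable $G:[0,1]^2\to[0,1]$ viewed as integral operators, action convergence is equivalent to convergence in the cut distance $\delta_\square$.
\end{enumerate}
In (F1) the cited theorem provides a limit which contracts $L^1$. The $L^\infty$ bound can be read from $D_1$ and self-adjointness from $D_2$, so both pass to the limit.

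Given $x_1,\dots,x_r\in[-1,1]^k$ and $p:V\to\Delta_r$, define
\[
\Theta_A(p)=\int_V\sum_{a=1}^rp_a(v)\,\delta_{(x_a,\ \sum_bx_b\,Ap_b(v))}\,\nu(dv).
\]
If $u=\sum_ax_a\one_{S_a}$ for a partition $(S_a)$, then $\cL(u,Au)=\Theta_A((\one_{S_a})_a)$.

\begin{lemma}\label{lem:round}
Fix $x_1,\dots,x_r$ and let $(A_n)$ be diffuse. Then the distance from $\Theta_{A_n}(p)$ to $D_k(A_n)$ tends to zero uniformly in $p$. If also $d_M(A_n,A)\to0$, then $\Theta_A(p)\in D_k(A)$ for every $p:V\to\Delta_r$.
\end{lemma}
\begin{proof}
Choose $u(i)=x_a$ with probability $p_a(i)$, independently in $i$, and let $y=\sum_bx_bA_np_b$. Then $\E\|A_nu-y\|_2^2\le kq(A_n)$. The points $(u(i),y(i))$ are independent and lie in a fixed cube, and their mean empirical measure is $\Theta_{A_n}(p)$. The first claim follows from the law of large numbers. For the second, take $p^n$ with $\cL(p^n,A_np^n)\to\cL(p,Ap)$. Projecting $p^n$ onto $\Delta_r$ changes $p^n$ and $A_np^n$ by $o(1)$ in $L^1$, and then $\Theta_{A_n}(p^n)\to\Theta_A(p)$.
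\end{proof}

Let $G_n(v,w)=nA_n(\lceil nv\rceil,\lceil nw\rceil)$ be the step kernel of $A_n$. For $u:[0,1]\to\{x_1,\dots,x_r\}$, the law $\cL(u,G_nu)$ has the form $\Theta_{A_n}(p)$. Hence $d_M(A_n,G_n)\to0$ for a diffuse sequence. The $L^\infty\to L^1$ norm of a kernel is at most four times its cut norm, so $\|G_n-G\|_\square\to0$ then implies $d_M(A_n,G)\to0$.

\subsection{The $n$-player game}
A \emph{game} $\Gamma$ is any collection of data as follows.

\begin{assume}\label{ass}
(i) The action space $U$ is compact metric, $\sigma$ is a constant $d\times d$ matrix, possibly singular, and $\mu_0$ is a probability measure on $\R^d$.\\
(ii) $\bB$ is a separable Banach space and $\varphi:\R^d\to\bB$ is bounded and Lipschitz. We denote by $\bB_0$ the closed absolutely convex hull of its range.\\
(iii) $(b,f):[0,T]\times\R^d\times\bB_0\times U\to\R^d\times\R$ and $g:\R^d\times\bB_0\to\R$ are bounded and uniformly continuous, and $b(t,x,m,a)$ is Lipschitz in $(x,m)$ uniformly in $(t,a)$.
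\end{assume}

The choice $\varphi(x)=\delta_x$, with the bounded Lipschitz norm on measures, gives $M^i_t=\sum_jA_n(i,j)\delta_{X^j_t}$. It covers all bounded Lipschitz pairwise interactions.

Let $(\xi^i,W^i)$, $i\in[n]$, be independent with law $\mathbf w$, the product of $\mu_0$ and Wiener measure. Let $(\cF_t)$ be the filtration generated by all of them. An \emph{$n$-player profile} is a vector $\alpha=(\alpha^i)$ of $U$-valued progressively measurable processes. With $J^i(\alpha)=\E[c^i]$, the \emph{regret} of player $i$ is
\[
r_i(\alpha)=J^i(\alpha)-\inf_\beta J^i(\beta,\alpha^{-i}).
\]
We call $\alpha$ an \emph{$\e$-Nash equilibrium} if $\frac1n\sum_ir_i(\alpha)\le\e$.

Let $\cZ=\cC\times[-c_0,c_0]$, where $c_0=T\|f\|_\infty+\|g\|_\infty$, with the metric $d_\cZ=1\wedge\|x-x'\|_\infty+|c-c'|$. The \emph{outcome} of $\alpha$ is the law of the empirical measure of paths and costs,
\[
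o(\alpha)=\cL\Big(\frac1n\sum_{i=1}^n\delta_{(X^i,c^i)}\Big)\in\cP(\cP(\cZ)).
\]
The mean cost is a $1$-Lipschitz function of the outcome.

\begin{definition}
Given a sequence of networks, $\overline{\Eq}_\Gamma$ is the set of limits along subsequences of outcomes of $\e_n$-Nash equilibria with $\e_n\to0$. The set of such limits along the whole sequence is $\underline{\Eq}_\Gamma$. We say that \emph{the equilibria of $\Gamma$ converge} if $\overline{\Eq}_\Gamma=\underline{\Eq}_\Gamma$.
\end{definition}

\subsection{The mean field game on an operator}
A \emph{scenario} is a triple $s=(\xi,W,\Lambda)$, where $(\xi,W)\in\R^d\times\cC$ and $\Lambda$ is a measure on $[0,T]\times U$ with Lebesgue first marginal. These relaxed controls $\Lambda$ form a compact metric space under weak convergence, and a control $\alpha$ is identified with $dt\,\delta_{\alpha_t}(da)$. Let $\cS$ be the space of scenarios and $(\cS_t)$ its canonical filtration. Let $\cQ\subset\cP(\cS)$ be the set of laws under which $(\xi,W)\sim\mathbf w$ and $W$ is an $(\cS_t)$-Brownian motion. It is convex and compact.

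Put $\bF=C([0,T];\bB_0)$. For $s\in\cS$ and $m\in\bF$, let $X(s,m)$ and $c(s,m)$ be given by
\begin{align*}
X_t&=\xi+\int_{[0,t]\times U}b(r,X_r,m_r,a)\,\Lambda(dr,da)+\sigma W_t,\\
c&=\int f(t,X_t,m_t,a)\,\Lambda(dt,da)+g(X_T,m_T),
\end{align*}
and set $O(s,m)=(X,c)\in\cZ$ and $\Psi(s,m)=(\varphi(X_t))_t\in\bF$. Since $b$ is bounded, $O$ and $\Psi$ have relatively compact range when $(\xi,W)$ is restricted to a compact set. By this compactness and uniqueness for the state equation, they are jointly continuous. We use the norm $\|m\|=\sup_te^{-Kt}|m_t|$. For $K$ large, the Lipschitz bounds give
\begin{align}\label{eq:lip}
\|\Psi(s,m)-\Psi(s,m')\|\le\tfrac12\|m-m'\|,\qquad d_\cZ\big(O(s,m),O(s,m')\big)\le\varpi(\|m-m'\|),
\end{align}
where $\varpi$ is a concave modulus of continuity.

A \emph{configuration} on $A$ is a measurable map $Q:V\to\cP(\cS)$. For $m\in L^1(V;\bF)$, write $\Psi(Q,m)$ and $c(Q,m)$ for the functions of $v$ obtained by integrating $\Psi(s,m^v)$ and $c(s,m^v)$ against $Q^v(ds)$. Let $\mu[Q,m]\in\cP(\cZ)$ be the law of $O(s,m^v)$ under $\nu(dv)Q^v(ds)$. By \eqref{eq:lip}, the equation
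\[
m=A\Psi(Q,m)
\]
has a unique solution $m[Q]$, called the \emph{field} of $Q$. We put $\mu[Q]=\mu[Q,m[Q]]$. For all $m,m'$ we have
\begin{align}\label{eq:res}
\|m-m[Q]\|_1\le2\|m-A\Psi(Q,m)\|_1,\qquad\W(\mu[Q,m],\mu[Q,m'])\le\varpi(\|m-m'\|_1).
\end{align}

\begin{definition}\label{def:mfg}
A \emph{mean field profile} on $A$ consists of a filtered probability space $(\Omega^0,(\cF^0_t),\bP^0)$, the public signal, and a measurable map $Q:V\times\Omega^0\to\cQ$. We require that for $D\in\cS_t$, the function $Q^v(\omega^0)(D)$ is almost everywhere equal to a $\cV\otimes\cF^0_t$-measurable one. The outcome of $Q$ is $o(Q)=\cL(\mu[Q])$, and
\begin{align}\label{eq:gap}
\gap(Q)=\sup_{Q'}\E\int_V\big(c(Q,m[Q])-c(Q',m[Q])\big)\,d\nu,
\end{align}
where $Q'$ ranges over the profiles with the same public signal. A \emph{weak equilibrium} is a profile with $\gap(Q)=0$. The \emph{equilibrium set} is
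\[
\Eq_\Gamma(A)=\big\{\lim_jo(Q_j):\ \gap(Q_j)\to0\big\}.
\]
\end{definition}

Thus each $v$ is a continuum of players, and $Q^v$ is the law of their noise and control given the public signal. For the graphon $G\equiv1$, weak equilibria are those of the classical mean field game with a public signal, as in \cite{CDL,La16}. Defining the equilibrium set through approximate equilibria follows the set values of \cite{FRZ,IZ}. For graphons, it is just the set of outcomes of weak equilibria (Corollary~\ref{cor:graphon}). For general operators it can be larger (Remark~\ref{rem:closure}).

An $n$-player profile is a random configuration on $A_n$, namely $Q^i=\delta_{(\xi^i,W^i,\alpha^i)}$. Its field is $(M^i)_i$, and the two definitions of outcome agree. We define $\gap(\alpha)$ by \eqref{eq:gap}, with $Q'$ ranging over $n$-player profiles. This is the mean regret when the fields are frozen. For a given game, all outcomes of either kind lie in one compact subset of $\cP(\cP(\cZ))$, because their mean measures are tight.

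\begin{lemma}\label{lem:self}
For every $n$-player profile, $\big|\frac1n\sum_ir_i(\alpha)-\gap(\alpha)\big|\le\varpi\big(C\sqrt{q(A_n)}\big)$.
\end{lemma}
\begin{proof}
Let player $i$ deviate, and let $\zeta_j$ be the norm of the resulting change in $M^j$. Write $|A_n|$ for the matrix of absolute values. By \eqref{eq:lip}, $\zeta\le|A_n|(\zeta/2+C\one_{\{i\}})$ coordinatewise, so $\zeta_i\le C\sum_{r\ge1}2^{1-r}|A_n|^r(i,i)$. The matrix $|A_n|$ has operator norm at most $1$. The Cauchy--Schwarz inequality for the Hilbert--Schmidt product gives $\frac1n\operatorname{tr}|A_n|^r\le\sqrt{q(A_n)}$. Now average over $i$, using \eqref{eq:lip} and the concavity of $\varpi$.
\end{proof}

For two profiles of any kind, possibly on different operators, we say that $Q'$ \emph{$\delta$-reproduces} $Q$ if
\[
\W(o(Q),o(Q'))\le\delta\qquad\text{and}\qquad\gap(Q')\le\gap(Q)+\delta .
\]

\subsection{Finite models}
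A \emph{finite model} has a grid $t_l=lT/L$, a finite set $E$ of noise labels, and a finite set $\sU$ of Borel functions $[0,T/L)\to U$. The label $e_1$ is a fixed function of $(\xi,W_{t_1})$. For $l\ge2$, the label $e_l$ is a fixed function of $W_{t_l}-W_{t_{l-1}}$. We denote the law of $e_l$ by $p_l$. At time $t_l$ a player sees $e_l$ and chooses $a_l\in\sU$, which is used on the next time interval. To each history
\[
z=(e_1,a_1,\dots,e_L,a_L)\in H:=(E\times\sU)^L
\]
the model attaches a scenario $s(z)$, and we write $\Psi(z,m)$ for $\Psi(s(z),m)$, and similarly for $c$ and $O$. The first $l-1$ pairs of $z$ are denoted by $z_{<l}$.

A \emph{discrete $n$-player profile} is a family of $\cF_{t_l}$-measurable choices $a^i_l\in\sU$, the labels $e^i_l$ being computed from $(\xi^i,W^i)$. A \emph{discrete mean field profile} consists of a public space with a filtration $(\cG_l)_{l=1}^L$ and transition probabilities $\pi_l(\cdot\,|\,z_{<l},e_l)\in\cP(\sU)$ which are $\cV\otimes\cG_l$-measurable functions of $(v,\omega^0)$. Its configuration is
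\begin{align}\label{eq:Qpi}
Q_\pi(z)=\prod_{l=1}^Lp_l(e_l)\,\pi_l(a_l\,|\,z_{<l},e_l).
\end{align}
Outcomes and gaps are defined as before, with deviations of the same discrete kind. The next lemma is proved in Appendix~\ref{app:disc}.

\begin{lemma}\label{lem:disc}
For every $\delta>0$ there is a finite model with the following property. On every network, each $n$-player profile is $\delta$-reproduced by a discrete $n$-player profile, and conversely. On every operator, each mean field profile is $\delta$-reproduced by a discrete mean field profile, and conversely.
\end{lemma}

\section{Stability}

In this section and the next we fix a finite model, and all profiles are discrete. Let $\cK$ be the closed absolutely convex hull of $\Psi(H\times\bF)$, and let $\cZ_H$ be the closure of $O(H\times\bF)$. Both are compact, and all fields take values in $\cK$. The quantities $\Psi(Q,m)$, $c(Q,m)$ and $\mu[Q,m]$ are affine in $Q\in L^1(V;\R^H)$, and Lipschitz uniformly in $m$.

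\begin{lemma}\label{lem:finite}
For every $\delta>0$, each mean field profile on $A$ is $\delta$-reproduced by one on $A$ with a finite public space.
\end{lemma}
\begin{proof}
Since $\cV\otimes\cG_l$ is generated by rectangles, there are increasing finite $\sigma$-fields $\cG'_l\subset\cG_l$ such that $\pi'_l=\E[\pi_l\,|\,\cV\otimes\cG'_l]$ is as close as we wish to $\pi_l$ in $L^1(\nu\otimes\bP^0)$. By \eqref{eq:res}, the fields and the outcomes are then close. Every deviation adapted to $(\cG'_l)$ is adapted to $(\cG_l)$, so the gap increases by an arbitrarily small amount. Take the atoms of $\cG'_L$ as the new public space.
\end{proof}

\begin{prop}\label{prop:stab}
Fix a finite filtered public space $\Omega^0$ and $\delta>0$. There is $\beta>0$ such that, whenever $d_M(A,A')\le\beta$, each mean field profile on $A$ with public space $\Omega^0$ is $\delta$-reproduced by one on $A'$ with the same public space.
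\end{prop}
\begin{proof}
\textit{Step 1:} Let $\Pi$ be the compact set of adapted rules $\pi=(\pi(\omega^0))_{\omega^0}$ of a single population. Fix $\eta>0$. Partition $\Pi\times\cK^{\Omega^0}$ into Borel cells of diameter at most $\eta$ in the supremum distance, and choose a point $(\pi^a,m^a)$ in each cell, $a\in[r]$. These choices do not depend on $A$.

Given a profile $Q$ on $A$, let $S_a$ be the set of $v$ whose rule and field lie in the $a$-th cell. For each $\omega^0$, which we omit from the notation, the field equation gives
\begin{align}\label{eq:step}
\int_V\Big\|\sum_am^a\one_{S_a}-\sum_a\Psi(Q_{\pi^a},m^a)\,A\one_{S_a}\Big\|\,d\nu\le C\eta .
\end{align}

\textit{Step 2:} Let $u=(\one_{S_a})_a$. There is $u':V'\to[-1,1]^r$ such that $\cL(u',A'u')$ is within $2^{r+1}\beta$ of $\cL(u,Au)$. Replace $u'$ by the nearest coordinate vector. This changes $u'$, and hence $A'u'$, by at most a constant depending on $r$ times $\beta$ in $L^1$. We obtain a partition $(S'_a)$ of $V'$. The integrand in \eqref{eq:step} is a Lipschitz function of $(u,Au)$, with a constant depending only on $r$ and $\cK$. Therefore, if $\beta$ is small in terms of $r$ and $\eta$, then \eqref{eq:step} holds for $A'$ and $(S'_a)$ with a larger $C$, and $\sum_a|\nu(S_a)-\nu'(S'_a)|\le\eta$.

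\textit{Step 3:} Let $Q'$ use the rule $\pi^a$ on $S'_a$. By \eqref{eq:res}, its field is within $C\eta$ of $\sum_am^a\one_{S'_a}$ in $L^1$ for every $\omega^0$. Let $\mu^a$ be the image of $Q_{\pi^a}$ under $O(\cdot,m^a)$. Then both $\mu[Q]$ and $\mu[Q']$ are within $C\eta+\varpi(C\eta)$ of $\sum_a\nu(S_a)\mu^a$.

There are finitely many pure rules, and one of them is optimal against any given field. Hence the gap is the integral over $v$ of
\[
R(\pi,m)=\E\,c(Q_\pi,m)-\min_{\pi'\in\Pi}\E\,c(Q_{\pi'},m),
\]
evaluated at the rule and the field of $v$. By \eqref{eq:lip}, both gaps are within $C\eta+2\varpi(C\eta)$ of $\sum_a\nu(S_a)R(\pi^a,m^a)$. It remains to choose $\eta$ small.
\end{proof}

\section{Propagation of chaos}

We now compare the $n$-player game on $A_n$ with the mean field game on the same matrix. The estimates are uniform over networks. We write $q=q(A_n)$.

\subsection{From the mean field game to $n$ players}

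\begin{prop}\label{prop:down}
For every $\delta>0$ there is $\beta>0$ such that, if $q+1/n\le\beta$, each mean field profile on $A_n$ with a finite public space is $\delta$-reproduced by an $n$-player profile.
\end{prop}
\begin{proof}
Let $Q=Q_\pi$ be the profile and $m=m[Q]$. From the Brownian bridges of $W^1,\dots,W^n$ on $[t_{l-1},t_l]$, construct $n+1$ independent uniform variables. They are $\cF_{t_l}$-measurable, and independent of $\cF_{t_{l-1}}$ and of all noise labels. Use one of them to draw the atom of $\cG_l$ given the atom of $\cG_{l-1}$, where $\cG_0$ is trivial. Use the others to draw each $a^i_l$ from $\pi^i_l$. Given the resulting public signal $\omega^0$, the histories $z^i$ are independent with laws $Q^i(\omega^0)$.

Replace $\Psi(z^j,m^j)$ by the nearest point of a finite $\eta$-net of $\cK$, and compute variances. Do the same for $O(z^j,m^j)$ in $\cZ_H$. This gives
\[
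\E\|m-A_n\Psi(\delta_z,m)\|_1\le2\eta+C_\eta\sqrt q,\qquad\E\,\W(\mu[\delta_z,m],\mu[Q])\le2\eta+C_\eta n^{-1/2}.
\]
By \eqref{eq:res}, the true field $M=m[\delta_z]$ is close to $m$ in mean, and the two outcomes are close. So are the mean costs.

Given $\cF_{t_{l-1}}$, the next public atom has its prescribed conditional law, and $e^i_l$ is independent of it with law $p_l$. For $l=1$ the same holds without conditioning. By backward induction, the best cost that player $i$ can obtain against $m^i(\omega^0)$ with information $(\cF_{t_l})_{l\ge1}$ equals the best cost of population $i$ in the mean field game. Replacing $m$ by $M$ changes the average of these costs by at most $\varpi(\E\|M-m\|_1)$. We conclude by choosing $\eta$ and then $\beta$ small.
\end{proof}

\subsection{From $n$ players to the mean field game}
The following lemma says that the fields carry little information.

\begin{lemma}\label{lem:cover}
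For $\eta>0$, the set $\{A_nu:u\in\cK^n\}$ has an $\eta$-net for $\|\cdot\|_1$, contained in the set, with at most $\exp(C_\eta nq)$ points.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_r$ be an $\eta/4$-net of $\cK$. Each $A_nu$ is within $\eta/4$ of $\sum_ay_aA_n\one_{S_a}$ for some sets $S_a$. Choose $\kappa\in(0,1)$ with $2\kappa\sum_a\|y_a\|\le\eta/4$. At most $nq/\kappa^2$ singular values of $A_n$ exceed $\kappa$. In the normalized Euclidean norm, $A_n\one_S$ is therefore within $\kappa$ of the unit ball of a fixed subspace of dimension at most $nq/\kappa^2$. That ball has a $\kappa$-net with at most $(3/\kappa)^{nq/\kappa^2}$ points. So our set is covered by at most $(3/\kappa)^{rnq/\kappa^2}$ balls of radius $\eta/2$. Pick a point of the set in each ball that meets it.
\end{proof}

We will also use an elementary inequality for finite-valued random variables. If $Y_1,\dots,Y_n,Z$ are independent and $\bS$ is arbitrary, then by the chain rule
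\begin{align}\label{eq:info}
\sum_{i=1}^nI\big(Y_i;(Z,\bS)\big)\le I\big((Y_i)_i;(Z,\bS)\big)=I\big((Y_i)_i;\bS\,\big|\,Z\big)\le\Ent(\bS).
\end{align}

\begin{prop}\label{prop:up}
For every $\delta>0$ there are $k\in\N$ and $\beta>0$ such that the following holds if $q+1/n\le\beta$. Each $n$-player profile on $A_n$ is $\delta$-reproduced by a mean field profile on $A_n$ whose public space is $[k]^L$ with the uniform measure, where $\cG_l$ is generated by the first $l$ digits.
\end{prop}
\begin{proof}
Let $\omega_l$ be the noise of all players on $[t_{l-1},t_l]$, that is, the paths $W^i_\cdot-W^i_{t_{l-1}}$, together with the $\xi^i$ when $l=1$. Then $\omega=(\omega_1,\dots,\omega_L)$ has independent coordinates, and $(e^i_l,a^i_l)$ is a Borel function of $\omega_1,\dots,\omega_l$. Let $z(\omega)\in H^n$ be the histories, and put $M(\omega)=m[\delta_z]$ and $\mu(\omega)=\mu[\delta_z]$.

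Fix $\eta>0$. Let $\wt M(\omega)$ be a nearest point to $M(\omega)$ in the net of Lemma~\ref{lem:cover}. Let $\wt\mu(\omega)$ be a nearest point to $\mu(\omega)$ in a fixed finite $\eta$-net of $\cP(\cZ_H)$.

\vspace{5pt}
\textit{Step 1: The tree.} For every $l\in[L]$ and every word $\tau\in[k]^l$, let $\omega_\tau$ be a copy of $\omega_l$, all copies being independent. For a leaf $\tau\in[k]^L$, the sequence $(\omega_{\tau|1},\dots,\omega_{\tau|L})$ along its prefixes has the law of $\omega$. Denote by $z(\tau)$, $M(\tau)$, $\wt M(\tau)$, $\mu(\tau)$ and $\wt\mu(\tau)$ the above functions evaluated at this sequence. The first $l$ pairs of $z^i(\tau)$ depend on $\tau$ only through $\tau|l$. Put
\[
\bS=\big(\wt M(\tau),\wt\mu(\tau)\big)_{\tau\in[k]^L},\qquad\theta:=\sqrt{\Ent(\bS)/n}\le\sqrt{C_\eta k^L(q+1/n)} .
\]
Define
\[
\pi^i_l(\tau)(a\,|\,y,e)=\bP\big(a^i_l(\tau)=a\ \big|\ z^i_{<l}(\tau)=y,\ e^i_l(\tau)=e,\ \bS\big),
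\]
with a fixed default value when the conditioning event is null. We condition on the same variable $\bS$ for all leaves, so $\pi^i_l(\tau)$ depends on $\tau$ only through $\tau|l$. Hence, for each value of $\bS$, this is a mean field profile with public space $[k]^L$. Call its configuration $Q(\tau)$. We show that it reproduces the given profile on average over $\bS$. All expectations below are over the tree.

\vspace{5pt}
\textit{Step 2: The fields.} Fix a leaf $\tau$ and omit it from the notation. Let $R^i=\cL(z^i\,|\,\bS)$. The laws $R^i$ and $Q^i$ have the same transition probabilities for actions. By \eqref{eq:Qpi} and the chain rule,
\[
\E\,\KL(R^i\,|\,Q^i)=\sum_{l=1}^LI\big(e^i_l;(z^i_{<l},\bS)\big).
\]
The variables $e^1_l,\dots,e^n_l$ and $Z=(z^j_{<l})_j$ are independent. By \eqref{eq:info} and Pinsker's inequality,
\begin{align}\label{eq:RQ}
\E\|R-Q\|_1\le C\theta .
\end{align}
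From $M=A_n\Psi(\delta_z,M)$ and \eqref{eq:lip} we get
\[
\|\wt M-A_n\Psi(\delta_z,\wt M)\|_1\le\tfrac32\eta,\qquad\W(\mu[\delta_z,\wt M],\wt\mu)\le\eta+\varpi(\eta).
\]
Both $\wt M$ and $\wt\mu$ are functions of $\bS$, and the left-hand sides are convex in the configuration. By conditional Jensen, the two inequalities still hold with $R$ in place of $\delta_z$. Together with \eqref{eq:RQ} and \eqref{eq:res}, this yields
\begin{align}\label{eq:treefield}
\E\|m[Q]-\wt M\|_1\le C(\eta+\theta),\qquad\E\,\W(\mu[Q],\wt\mu)\le C(\eta+\theta)+2\varpi(C(\eta+\theta)).
\end{align}

\vspace{5pt}
\textit{Step 3: The outcome.} The outcome of the tree profile is $k^{-L}\sum_\tau\delta_{\mu[Q(\tau)]}$. By \eqref{eq:treefield} it is close in mean to $k^{-L}\sum_\tau\delta_{\wt\mu(\tau)}$. Grouping the leaves by their first digit, the latter is an average of $k$ independent random probability measures on a fixed finite set, each with mean $\cL(\wt\mu)$. Moreover $\W(\cL(\wt\mu),\cL(\mu))\le\eta$. So the expected distance between the two outcomes is at most
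\begin{align}\label{eq:treeout}
C(\eta+\theta)+2\varpi(C(\eta+\theta))+C_\eta k^{-1/2}.
\end{align}
The same bound holds for the expected absolute difference of the mean costs.

\vspace{5pt}
\textit{Step 4: Best responses.} The best cost of player $i$ against the frozen field $M^i$ is the number $v^i_0$ given by dynamic programming: $v^i_L(y,\omega)=c(y,M^i(\omega))$ and
\[
v^i_{l-1}(y,\omega_{<l})=\int\min_av^i_l\big((y,e^i_l,a),\omega_{\le l}\big)\,\bP(d\omega_l).
\]
Here $y$ is a history of the appropriate length. For $\tau\in[k]^l$, write $v^i_l(y,\tau)$ for the value along the prefixes of $\tau$. The best cost of population $i$ against $(\wt M^i(\tau))_\tau$ in the mean field game is $w^i_0$, where $w^i_L(y,\tau)=c(y,\wt M^i(\tau))$ and
\[
w^i_{l-1}(y,\tau)=\frac1k\sum_{j=1}^k\sum_{e\in E}p_l(e)\min_aw^i_l\big((y,e,a),\tau j\big).
\]
All the $w^i_l$ are functions of $\bS$, and all these values are bounded by $c_0$. Put
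\[
\zeta_l=\max_{\tau\in[k]^l}\frac1n\sum_i\E\max_y|v^i_l(y,\tau)-w^i_l(y,\tau)| .
\]
Then $\zeta_L\le\varpi(\eta)$. For $\tau\in[k]^{l-1}$ we compare in turn the four quantities
\begin{gather*}
v^i_{l-1}(y,\tau),\qquad\frac1k\sum_j\min_av^i_l\big((y,e^i_l(\tau j),a),\tau j\big),\\
\frac1k\sum_j\min_aw^i_l\big((y,e^i_l(\tau j),a),\tau j\big),\qquad w^i_{l-1}(y,\tau),
\end{gather*}
measuring differences as in $\zeta_l$. The first difference is at most $Ck^{-1/2}$, because the $\omega_{\tau j}$ are independent samples of $\omega_l$, independent of their ancestors. The second is at most $\zeta_l$.

The third difference is a bounded function of $\bS$ and of $Y_i=(e^i_l(\tau j))_{j\in[k]}$. If $Y_i$ were independent of $\bS$, its expectation would be at most $Ck^{-1/2}$, by a variance computation given $\bS$. The $Y_i$ are independent of each other. By \eqref{eq:info} and Pinsker's inequality, the total variation distance between $\cL(Y_i,\bS)$ and $\cL(Y_i)\otimes\cL(\bS)$ is at most $\theta$ on average over $i$. Hence $\zeta_{l-1}\le\zeta_l+C(k^{-1/2}+\theta)$, and
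\begin{align}\label{eq:treeval}
\frac1n\sum_i\E|v^i_0-w^i_0|\le\varpi(\eta)+C(k^{-1/2}+\theta).
\end{align}
By \eqref{eq:treefield}, replacing $\wt M$ with $m[Q]$ changes the average best cost by at most $\varpi(C(\eta+\theta))$ in mean.

\vspace{5pt}
\textit{Step 5: Conclusion.} Each gap is the mean cost minus the average best cost. Choose $\eta$ small, then $k$ large, and then $\beta$ so small that $\theta$ is small. By \eqref{eq:treeout} and \eqref{eq:treeval}, the distance between the outcomes plus the absolute difference of the gaps has expectation at most $\delta$. It is therefore at most $\delta$ for some value of $\bS$.
\end{proof}

\section{Convergence of $n$-player games}

\begin{thm}\label{thm:conv}
Let $(A_n)$ be a diffuse sequence of networks, possibly directed, which action converges to an operator $A$. Then, for every game $\Gamma$ satisfying Assumption~\ref{ass}, the set $\Eq_\Gamma(A)$ is nonempty and compact, and
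\[
\overline{\Eq}_\Gamma=\underline{\Eq}_\Gamma=\Eq_\Gamma(A).
\]
In particular, every diffuse sequence has a subsequence along which the equilibria of all games converge.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:self} we may replace the mean regret by the gap. Fix $\delta>0$ and take the finite model of Lemma~\ref{lem:disc}.

\vspace{5pt}
\textit{Step 1:} Let $\alpha$ be any $n$-player profile. Make it discrete by Lemma~\ref{lem:disc}. Turn it into a mean field profile on $A_n$ with public space $[k]^L$ by Proposition~\ref{prop:up}. Since $k$ does not depend on $n$, Proposition~\ref{prop:stab} moves it to $A$ for large $n$. Then apply Lemma~\ref{lem:disc} again. Thus, for all large $n$, every $n$-player profile is $4\delta$-reproduced by a mean field profile on $A$. As $\delta$ is arbitrary, $\overline{\Eq}_\Gamma\subset\Eq_\Gamma(A)$.

\vspace{5pt}
\textit{Step 2:} Let $Q$ be a mean field profile on $A$. Apply in turn Lemma~\ref{lem:disc}, Lemma~\ref{lem:finite}, Proposition~\ref{prop:stab}, Proposition~\ref{prop:down} and Lemma~\ref{lem:disc}. This shows that for all large $n$, $Q$ is $5\delta$-reproduced by an $n$-player profile on $A_n$. A diagonal argument gives $\Eq_\Gamma(A)\subset\underline{\Eq}_\Gamma$.

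\vspace{5pt}
\textit{Step 3:} The set $\Eq_\Gamma(A)$ is closed and lies in a compact set. To see that it is not empty, consider the discrete mean field game on $A_n$ with a trivial public space. The laws \eqref{eq:Qpi} are those under which each $e_l$ has law $p_l$ and is independent of $z_{<l}$, so they form a convex polytope. The field $m[Q]$ is continuous in $Q$, and $c(Q',m)$ is affine in $Q'$. Kakutani's theorem gives a profile with zero gap. By Proposition~\ref{prop:down} and Lemma~\ref{lem:disc}, there are $n$-player profiles with gap at most $2\delta$ for all large $n$. By compactness $\overline{\Eq}_\Gamma\ne\emptyset$. The last assertion of the theorem follows from (F1).
\end{proof}

If $\Eq_\Gamma(A)$ is a single point, the outcomes of any sequence of exact Nash equilibria converge to it. For graphon limits, the description of the limit set can be sharpened. The next statement is an open-loop counterpart of the characterization in \cite{Dj}, and it allows sparse graphs.

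\begin{corollary}\label{cor:graphon}
Let $(A_n)$ be diffuse, and suppose that its step kernels converge in cut norm, after relabelling, to a graphon $G$. Then $\overline{\Eq}_\Gamma=\underline{\Eq}_\Gamma$ is the set of outcomes of weak equilibria on $G$. If $|A_n(i,j)|\le1/n$, then each such outcome is the limit of $o(\alpha^n)$ for profiles with $\max_ir_i(\alpha^n)\to0$.
\end{corollary}
\begin{proof}
We saw after Lemma~\ref{lem:round} that $d_M(A_n,G)\to0$. The first claim follows from Theorem~\ref{thm:conv} and Lemma~\ref{lem:closed}. For the second, take approximating profiles with gap at most $\e_n\downarrow0$. At most $n\sqrt{\e_n}$ players have regret above $\sqrt{\e_n}$ against the frozen fields. Let them switch to $\sqrt{\e_n}$-optimal responses to those fields. By \eqref{eq:lip}, a change of controls by $j$ players moves every field by at most $Cj/n$. So the outcome changes by $o(1)$, and each regret is now at most $\sqrt{\e_n}+2\varpi(C\sqrt{\e_n})+\varpi(C/n)$.
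\end{proof}

\section{Necessity of action convergence}

A \emph{scalar game} is a game with $d=T=\sigma=1$, $\mu_0=\delta_0$, $U=[-1,1]$, $b=a$ and $f=a^2/2$. It is \emph{smooth} if $\bB$ is finite dimensional and $\varphi$ and $g$ are bounded with bounded derivatives of all orders.

\begin{thm}\label{thm:iff}
There is a scalar game $\Gamma_*$ such that, for every diffuse sequence $(A_n)$ of undirected networks, the following are equivalent.
\begin{enumerate}
\item[(i)] $(A_n)$ action converges.
\item[(ii)] The equilibria of every game converge.
\item[(iii)] The equilibria of every smooth scalar game converge.
\item[(iv)] The equilibria of $\Gamma_*$ converge.
\end{enumerate}
\end{thm}

The proof is completed at the end of this section.

\subsection{Fixed point equations as games}
Let $\mathcal I$ be a finite or countable set. A \emph{system} is a family $\Phi=(\Phi_r)_{r\in\mathcal I}$ in which each $\Phi_r:\R^{\mathcal I}\to[-1,1]$ is a Lipschitz function of finitely many coordinates. It is \emph{smooth} if $\mathcal I$ is finite and $\Phi$ has bounded derivatives of all orders. A sequence $u^j:V\to[-1,1]^{\mathcal I}$ is an \emph{approximate solution} on $A$ if
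\[
\|u^j_r-\Phi_r(Au^j)\|_1\to0\qquad\text{for every }r\in\mathcal I.
\]
Let $\Fix_\Phi(A)\subset[-1,1]^{\mathcal I}$ be the set of coordinatewise limits of $\int u^j\,d\nu$ along approximate solutions.

Let $\gamma$ be the standard Gaussian measure. Choose nonzero $\psi_r\in C_c^\infty(\R)$ with disjoint supports such that $\int\psi_r\,d\gamma=0$ and $\sum_r(\|\psi_r\|_\infty+\|\psi_r'\|_\infty)\le\frac12$. Put $\kappa_r=\int\psi_r^2\,d\gamma$, $\chi_r=\psi_r/\kappa_r$, and
\[
\rho_y(x)=1+\sum_r\Phi_r(y)\psi_r(x).
\]
Then $\rho_y$ is a probability density with respect to $\gamma$, and
\begin{align}\label{eq:rho}
\tfrac12\le\rho_y\le\tfrac32,\qquad|\rho_y'|\le\tfrac12,\qquad\int\chi_r\rho_y\,d\gamma=\Phi_r(y).
\end{align}
Let $\Gamma_\Phi$ be the scalar game with $\bB=\ell^2(\mathcal I)$, $\varphi=(\psi_r)_r$ and $g(x,m)=-\log\rho_y(x)$, where $y_r=m_r/\kappa_r$. It satisfies Assumption~\ref{ass} because the series converges uniformly. It is smooth if $\Phi$ is.

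\begin{lemma}\label{lem:encode}
For $x\in[-1,1]^{\mathcal I}$, let $N_x$ be the set of $\mu\in\cP(\cZ)$ with $\int c\,d\mu=0$ and $\int\chi_r(X_1)\,d\mu=x_r$ for all $r$. Then $x\in\Fix_\Phi(A)$ if and only if some element of $\Eq_{\Gamma_\Phi}(A)$ is concentrated on $N_x$.
\end{lemma}
\begin{proof}
In this game the state does not depend on the field. For a configuration $Q$ with values in $\cQ$, let $\lambda^v$ be the law of $X_1$ under $Q^v$ and put $w_r(v)=\int\chi_r\,d\lambda^v$. The terminal cost at $v$ is $-\log\rho_{Aw(v)}$. Hence the expected cost at $v$ equals
\begin{align}\label{eq:split}
\Big(\E^{Q^v}\!\int\tfrac12a^2\,\Lambda(dt,da)-\KL(\lambda^v\,|\,\gamma)\Big)+\KL\big(\lambda^v\,\big|\,\rho_{Aw(v)}\gamma\big).
\end{align}
The first term is nonnegative by Girsanov's theorem and Jensen's inequality. The same decomposition shows that every deviation has nonnegative expected cost. The first term vanishes for the F\"ollmer drift $\partial_x\log\E[\rho_y(x+W_{1-t})]$, under which the path has density $\rho_y(X_1)$ with respect to Wiener measure \cite{Fo}. By \eqref{eq:rho}, this drift takes values in $[-1,1]$.

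Let $u^j$ be an approximate solution whose means tend to $x$. With a trivial public signal, let population $v$ use the F\"ollmer drift for $y=Au^j(v)$. Then $w^j=\Phi(Au^j)$, so $w^j-u^j$ and $Aw^j-Au^j$ tend to zero in $L^1$ in each coordinate. It follows that $\|\rho_{Au^j}-\rho_{Aw^j}\|_\infty\to0$ in $L^1(V)$. By \eqref{eq:split} the mean cost tends to zero, and hence so does the gap. Any limit point of the outcomes is a Dirac mass at a point of $N_x$.

Conversely, suppose that $o(Q_j)$ converges to a measure concentrated on $N_x$. Then the mean costs tend to zero and $\E|\int w^j_r\,d\nu-x_r|\to0$. By \eqref{eq:split}, \eqref{eq:rho} and Pinsker's inequality, $\E\|w^j_r-\Phi_r(Aw^j)\|_1\to0$ for each $r$. Sum these errors over $r$, truncated at $1$ and with summable weights. For each $j$, fix a value of the public signal at which the sum is at most its mean. Then $u^j=\Phi(Aw^j)$ is an approximate solution whose means tend to $x$.
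\end{proof}

\begin{remark}\label{rem:closure}
Weak equilibria do not exhaust $\Eq_\Gamma(A)$ for general operators. On $\R/\mathbb Z$, let $Au(v)=\frac12(u(v+\vartheta)+u(v-\vartheta))$ with $\vartheta$ irrational. Take a system with $\Phi(y)=(-y_1,y_1^2)$ on $[-1,1]^2$. Alternating signs along Rokhlin towers shows that $(0,1)\in\Fix_\Phi(A)$. By the above proof, a weak equilibrium concentrated on $N_{(0,1)}$ would give a function $w_1=\pm1$ with $w_1(v+\vartheta)=-w_1(v)$ almost everywhere. This contradicts the ergodicity of the rotation by $2\vartheta$.
\end{remark}

In the next two subsections, $A$ and $B$ are action limits of diffuse sequences of undirected networks. To prove $D_k(A)\subset D_k(B)$, it is enough to consider laws
\begin{align}\label{eq:target}
\lambda=\cL(u^0,Au^0),\qquad u^0=\sum_{a=1}^rx_a\one_{S_a},
\end{align}
where $(S_a)$ is a partition, since these are dense in $D_k(A)$. By Lemma~\ref{lem:round}, it is then enough to approximate $\lambda$ by measures $\Theta_B(p)$.

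\subsection{Smooth games}
An arbitrary partition does not solve any fixed point equation. We replace it by the minimizer of an entropic penalization problem, whose first order condition is such an equation.

\begin{prop}\label{prop:smooth}
If $\Fix_\Phi(A)\subset\Fix_\Phi(B)$ for every smooth system $\Phi$, then $D_k(A)\subset D_k(B)$ for all $k$.
\end{prop}
\begin{proof}
Take $\lambda$ as in \eqref{eq:target}, a test function $h\in C_c^\infty(\R^{2k};\R^N)$, and $\e>0$. For $y\in\R^r$ put $h^a(y)=h(x_a,\sum_bx_by_b)$. For any operator $A'$, define
\[
F_{A'}(p):=\int h\,d\Theta_{A'}(p)=\int\sum_ap_a\,h^a(A'p)\,d\nu .
\]

\textit{Step 1:} Let $A_n\to A$ be undirected networks, and let $p^n:[n]\to\Delta_r$ minimize
\[
\Big|F_{A_n}(p)-\int h\,d\lambda\Big|^2+\frac\e n\sum_{i,a}p_a(i)\log p_a(i).
\]
By action convergence, some choices of $p$ make the first term $o(1)$. The second term lies in $[-\e\log r,0]$. Thus $\ell^n:=2(F_{A_n}(p^n)-\int h\,d\lambda)$ converges along a subsequence to a vector $\ell$ with $|\ell|^2\le4\e\log r$.

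The minimizer has positive entries, because $t\log t$ has slope $-\infty$ at zero. Since $A_n$ is symmetric, the first order condition says that at each vertex
\[
p^n_a\propto\exp\Big(-\frac{\ell^n\cdot h^a(A_np^n)+A_nw^n_a}\e\Big),\qquad w^n_a:=\sum_bp^n_b\;\ell^n\cdot\partial_ah^b(A_np^n).
\]

\textit{Step 2:} For a large constant $R$ and $(y,y',y'')\in\R^r\times\R^r\times\R^N$, define $P\in\Delta_r$ by $P_a\propto\exp(-(\ell\cdot h^a(y)+Ry'_a)/\e)$, and set
\[
\Phi^\ell(y,y',y'')=\Big(P,\ \Big(\frac1R\sum_bP_b\,\ell\cdot\partial_ah^b(y)\Big)_a,\ \frac1R\sum_aP_ah^a(y)\Big).
\]
We fix $R$ so that $\Phi^\ell$ and all the $\Phi^{\ell^n}$ take values in the unit cube. They are smooth systems, and $\Phi^{\ell^n}\to\Phi^\ell$ uniformly. By Step 1, the function
\[
u^n=\Big(p^n,\ \frac{w^n}R,\ \frac1R\sum_ap^n_ah^a(A_np^n)\Big)
\]
solves $u^n=\Phi^{\ell^n}(A_nu^n)$. By action convergence, $\cL(u^n,A_nu^n)$ is within $o(1)$ of the corresponding law of a function on $A$, and these functions form an approximate solution of $\Phi^\ell$. Hence $\Fix_{\Phi^\ell}(A)$ contains a point whose last block is $R^{-1}(\int h\,d\lambda+\ell/2)$.

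\vspace{5pt}
\textit{Step 3:} By hypothesis, this point is also obtained from an approximate solution $\bar u^j$ on $B$. Let $\bar p^j=P(B\bar u^j)$. It takes values in $\Delta_r$, and differs from the first block of $\bar u^j$ by $o(1)$ in $L^1$. The equation for the last block then gives $F_B(\bar p^j)\to\int h\,d\lambda+\ell/2$. Therefore
\[
\lim_j\Big|\int h\,d\Theta_B(\bar p^j)-\int h\,d\lambda\Big|^2\le\e\log r .
\]
Since $N$, $h$ and $\e$ are arbitrary, $\lambda$ lies in the closure of the measures $\Theta_B(p)$.
\end{proof}

\subsection{A universal game}
The system used above depends on $A$ through $\ell$. We now build one that does not. Let $\mathsf T_R$ be the truncation to $[-R,R]$, and let $\mathcal I$ be the disjoint union of $\N^2$ and $\N$, where $\N=\{1,2,\dots\}$. Choose Lipschitz functions $h_r:\R^{\mathcal I}\to[-1,1]$, $r\in\N$, each depending on finitely many coordinates, whose restrictions are dense in $C([-1,1]^{\mathcal I};[-1,1])$. By inserting zero functions into the sequence, we may assume that $h_r$ does not depend on the coordinates $r'\in\N$ with $r'\ge r$. Define
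\begin{align}\label{eq:univ}
\Phi^*_{(i,l)}(y)=\mathsf T_1\big((l+1)\,y_{(i,l+1)}\big),\qquad\Phi^*_r(y)=h_r(y),
\end{align}
and let $\Gamma_*=\Gamma_{\Phi^*}$. In terms of $U_l=l!\,u_{(i,l)}$, the equations $u_{(i,l)}=\Phi^*_{(i,l)}(Au)$ for a fixed $i$ read
\begin{align}\label{eq:chain}
U_l=\mathsf T_{l!}(AU_{l+1}),\qquad l\ge1 .
\end{align}
Any choice of a solution of \eqref{eq:chain} for each $i$ extends, by recursion on $r$, to an exact solution of $u=\Phi^*(Au)$.

\begin{lemma}\label{lem:chain}
Let $A$ be a self-adjoint operator, $\phi:V\to[-1,1]$ and $\eta>0$. Then \eqref{eq:chain} has a solution such that $\|AU_{l_0}-A\phi\|_1\le\eta$ for some $l_0$.
\end{lemma}
\begin{proof}
By interpolation $A$ is a contraction of $L^2$. Let $\kappa=\eta/2$, and let $\phi'$ be the projection of $\phi$ onto the spectral subspace of $A$ for $\{|t|>\kappa\}$. Then $\|A\phi'-A\phi\|_2\le\kappa$. For $l\ge l_0$, put $w_l=A^{-(l-l_0)}\phi'$, the inverse being taken on that subspace. We have $Aw_{l+1}=w_l$ and $\|w_l\|_2\le\kappa^{-(l-l_0)}$. The map $F_l=\mathsf T_{l!}\circ A$ is $1$-Lipschitz on $L^1$, and
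\[
\|F_l(w_{l+1})-w_l\|_1\le\frac{\|w_l\|_2^2}{l!}\le\frac{\kappa^{-2(l-l_0)}}{l_0!\,(l-l_0)!}.
\]
These errors are summable, so $U_l=\lim_NF_l\circ\dots\circ F_{N-1}(w_N)$ exists in $L^1$ for every $l\ge1$. The limits solve \eqref{eq:chain}, and $\|U_{l_0}-\phi'\|_1\le e^{1/\kappa^2}/l_0!$. Choose $l_0$ so that this is at most $\kappa$.
\end{proof}

\begin{prop}\label{prop:univ}
If $\Fix_{\Phi^*}(A)\subset\Fix_{\Phi^*}(B)$, then $D_k(A)\subset D_k(B)$ for all $k$.
\end{prop}
\begin{proof}
\textit{Step 1:} Take $\lambda$ as in \eqref{eq:target}. Let $\cV_0$ be the $\sigma$-field generated by all $A\phi$ with $|\phi|\le1$, and put $p_a=\E[\one_{S_a}\,|\,\cV_0]$. For bounded $\phi$, self-adjointness gives $\langle A(\one_{S_a}-p_a),\phi\rangle=\langle\one_{S_a}-p_a,A\phi\rangle=0$. Thus $Ap_a=A\one_{S_a}$. These functions are $\cV_0$-measurable, so $\lambda=\Theta_A(p)$.

\vspace{5pt}
\textit{Step 2:} Each $p_a$ can be approximated in $L^1$ by a $[-1,1]$-valued Lipschitz function of finitely many $A\phi_1,\dots,A\phi_N$. Apply Lemma~\ref{lem:chain} to each $\phi_i$ to define the $i$-th chain, take the other chains to be zero, and extend to an exact solution $u=\Phi^*(Au)$. Each $A\phi_i$ is then as close as we wish to a multiple of a coordinate of $Au$. So $p_a$ is approximated by a continuous $[-1,1]$-valued function of $Au$. By density of the $h_r$, it is approximated by a coordinate $u_{r_a}=h_{r_a}(Au)$. In summary, for each $\eta>0$ there are an exact solution $u$ and indices $r_a$ with $\|u_{r_a}-p_a\|_1\le\eta$ for all $a$.

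\vspace{5pt}
\textit{Step 3:} By hypothesis, there is an approximate solution $\bar u^j$ on $B$ whose means tend to $\int u\,d\nu$. By \eqref{eq:univ}, the mean of $h(B\bar u^j)$ tends to that of $h(Au)$ for every $h$ in our dense sequence. Hence $\cL(B\bar u^j)\to\cL(Au)$ on $[-1,1]^{\mathcal I}$. Since $\Phi^*$ is continuous, also $\cL(\bar u^j,B\bar u^j)\to\cL(u,Au)$. Restrict to the coordinates $r_a$ and let $\eta\to0$. We obtain functions $\bar p^j$ on $B$ with $\cL(\bar p^j,B\bar p^j)\to\cL(p,Ap)$. After projecting them onto the simplex, $\Theta_B(\bar p^j)\to\Theta_A(p)=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Theorem~\ref{thm:conv} gives (i)$\Rightarrow$(ii), and (ii) contains (iii) and (iv). Assume (iii) or (iv), and let $A$ and $B$ be action limits of two subsequences. If the equilibria of $\Gamma_\Phi$ converge, then Theorem~\ref{thm:conv}, applied to both subsequences, gives
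\[
\Eq_{\Gamma_\Phi}(A)\subset\overline{\Eq}_{\Gamma_\Phi}=\underline{\Eq}_{\Gamma_\Phi}\subset\Eq_{\Gamma_\Phi}(B).
\]
By Lemma~\ref{lem:encode}, $\Fix_\Phi(A)\subset\Fix_\Phi(B)$. Proposition~\ref{prop:smooth} under (iii), or Proposition~\ref{prop:univ} under (iv), gives $D_k(A)\subset D_k(B)$ for all $k$. Exchanging $A$ and $B$, we get $d_M(A,B)=0$. By (F1), the whole sequence converges.
\end{proof}

\begin{corollary}\label{cor:iff}
(i) Let $A_n$ be symmetric with $0\le A_n(i,j)\le1/n$. The equilibria of all games converge if and only if the step graphons $G_n$ converge in cut distance. The same is true with all games replaced by all smooth scalar games, or by $\Gamma_*$.

(ii) Let $d_nA_n$ be the adjacency matrix of a $d_n$-regular graph, with $d_n\to\infty$, and let $e_n(S,S')$ count the adjacent pairs in $S\times S'$. Then $\overline{\Eq}_\Gamma$ and $\underline{\Eq}_\Gamma$ both equal the set of outcomes of weak equilibria on $G\equiv1$, for every game $\Gamma$, if and only if
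\begin{align}\label{eq:quasi}
\max_{S,S'\subset[n]}\Big|\frac{e_n(S,S')}{nd_n}-\frac{|S||S'|}{n^2}\Big|\to0 .
\end{align}
\end{corollary}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:iff}, (F2) and $d_M(A_n,G_n)\to0$. In (ii), condition \eqref{eq:quasi} says that $\|G_n-1\|_\square\to0$, so it is sufficient by Corollary~\ref{cor:graphon}. Conversely, every action limit point $A$ then has the same equilibrium sets as $G\equiv1$, which is the limit of complete graphs. Lemma~\ref{lem:encode} and Proposition~\ref{prop:smooth} give $d_M(A,G)=0$, so $d_M(A_n,G)\to0$. Under every law in $D_1(G)$, the second coordinate is almost surely the mean of the first. Hence $\sup_{|u|\le1}\|A_nu-\frac1n\sum_iu(i)\|_1\to0$, which implies \eqref{eq:quasi}.
\end{proof}

\appendix

\section{Discretization}\label{app:disc}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
\textit{Step 1: Tightness.} Choose compact sets $K_j\subset\R^d\times\cC$ with $\mathbf w(K_j^c)\le4^{-j}$. Let $\cK_j$ be the closed absolutely convex hull of $\{\Psi(s,m):(\xi,W)\in K_j\}$, which is compact. Let $Q$ be an $n$-player or mean field profile, with field $m$. In both cases $(\xi,W)$ has law $\mathbf w$ under $\E\int Q^v\,\nu(dv)$. Split $\Psi(Q,m)$ according to whether $(\xi,W)\in K_j$, and apply $A$. This gives
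\[
\E\int\operatorname{dist}(m^v,\cK_j)\,\nu(dv)\le C4^{-j}.
\]
With probability at least $1-C2^{-J}$, the field $m^v$ thus lies in the compact set $\bigcap_{j\ge J}\{\operatorname{dist}(\cdot,\cK_j)\le2^{-j}\}$. Consequently, if $Q'$ is any deviation, the laws of $(s,m^v)$ under $\bP\otimes\nu(dv)\otimes Q'^v(ds)$ form a tight family, uniformly in $A$, $Q$ and $Q'$.

\vspace{5pt}
\textit{Step 2: Rounding and lifting.} Let $d_\cS$ be the sum of the distances in the three components of a scenario, each truncated at $1$. Let the labels $e_l$ be finite quantizations of $\xi$ and of the increments of $W$. The noise component of $s(z)$ consists of the quantized $\xi$ and the piecewise linear path with the quantized increments. Every probability measure on $U$ is the normalized occupation measure of a Borel function on $[0,T/L)$. We can therefore choose $\sU$ so that these measures form a fine net of $\cP(U)$. The control component of $s(z)$ is a fixed action on $[0,t_1)$, and $a_l(\cdot-t_l)$ on $[t_l,t_{l+1})$ for $l<L$.

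The \emph{rounding} of a scenario is the history $z$ in which $a_l$ has occupation measure nearest to $\frac LT\Lambda([t_{l-1},t_l]\times\cdot)$. The control in $s(z)$ moves the mass of $\Lambda$ by at most $2T/L$ in time and by the mesh of the net in $U$, apart from a fraction $1/L$. Given $\beta>0$, we may thus choose $L$, and then the quantizations and $\sU$, so that
\[
\int d_\cS(s,s(z))\,P(ds)\le\beta\qquad\text{for all }P\in\cQ .
\]
Rounding maps $n$-player profiles to discrete ones. It also maps mean field profiles to discrete ones with $\cG_l=\cF^0_{t_l}$. Indeed, $e_l$ is independent of $z_{<l}$ under every $P\in\cQ$, and the law of the first $l$ pairs is determined by the restriction of $P$ to $\cS_{t_l}$.

The \emph{lift} of a discrete profile keeps the true noise $(\xi,W)$ and uses the control component of $s(z)$. In the mean field case, we draw $a_l$ from $\pi_l$ with independent randomness. We take $\cF^0_t=\cG_l$ on $[t_l,t_{l+1})$, with $\cG_0$ trivial and $\cF^0_T=\cG_L$. The lift is a profile. Both rounding and lifting couple a profile $Q'$ with a discrete profile $\hat Q'$ so that the mean of $d_\cS(s,s(z))$ is at most $\beta$. We call $(Q',\hat Q')$ a \emph{pair}.

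\vspace{5pt}
\textit{Step 3: The error.} A continuous function is uniformly continuous at the points of a compact set. By Step 1, there is therefore a function $\varrho$ depending only on the game, with $\varrho(0+)=0$, which has the following property. If $m$ is the field of a profile $Q$ and $(Q',\hat Q')$ is a pair on the same space, then
\begin{align}\label{eq:pair}
\E\iint\Big(\|\Psi(s,m^v)-\Psi(z,m^v)\|+d_\cZ\big(O(s,m^v),O(z,m^v)\big)\Big)\le\varrho(\beta),
\end{align}
the integrals being over $v$ and the coupling. Apply this to a pair $(Q,\hat Q)$. By \eqref{eq:res}, $\E\|m-m[\hat Q]\|_1\le2\varrho(\beta)$. The outcomes thus differ by at most $\varrho(\beta)+\varpi(2\varrho(\beta))$. Every deviation of either kind belongs to a pair, so the gaps differ by at most twice this amount. It remains to choose $\beta$ small.
\end{proof}

\section{Weak equilibria on graphons}

The following argument adapts the compactness method of \cite{CDL,La16}.

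\begin{lemma}\label{lem:closed}
If $G$ is a graphon, every element of $\Eq_\Gamma(G)$ is the outcome of a weak equilibrium on $G$.
\end{lemma}
\begin{proof}
\textit{Step 1:} Let $\cY$ be the set of measures $dv\,Q^v(ds)$ on $[0,1]\times\cS$ with $Q^v\in\cQ$ almost everywhere. Since $\cQ$ is convex and compact, this condition means that the averages of $Q^v$ over all intervals belong to $\cQ$. Hence $\cY$ is compact. The first marginal is fixed, so weak convergence in $\cY$ implies convergence of the integrals of all bounded functions that are measurable in $v$ and continuous in $s$.

Let $Q_j\to Q$ in $\cY$, and put $m=m[Q]$ and $u_j=\Psi(Q_j,m)-\Psi(Q,m)$. For each $v$, the vectors $\int G(v,w)u_j(w)\,dw$ tend to zero weakly. For every $i$, they lie within $C4^{-i}$ of the compact set $2\cK_i$ of Appendix~\ref{app:disc}, so they tend to zero in norm. By dominated convergence and \eqref{eq:res}, $m[Q_j]\to m$ in $L^1$. Thus $m[\cdot]$ and $\mu[\cdot]$ are continuous on $\cY$.

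\vspace{5pt}
\textit{Step 2:} Now let $Q_j$ be profiles with $\gap(Q_j)\to0$ and $o(Q_j)\to o$. View them as $\cY$-valued random variables. Along a subsequence, their laws converge to some $\bP^0$. For $Q\in\cY$, let $Q|_t$ be its image under restriction of scenarios to $[0,t]$, which depends continuously on $Q$. Take $\Omega^0=\cY$ with the measure $\bP^0$, and let $\cF^0_t$ be generated by $Q|_t$. Disintegrate the canonical element by taking limits of averages over dyadic intervals. This gives a mean field profile $Q_*$, and $o(Q_*)=o$ by Step 1.

\vspace{5pt}
\textit{Step 3:} Take a finite model with accuracy $\beta$ as in Appendix~\ref{app:disc}. Let $\pi$ be a rule such that each $\pi_l$ is a continuous function of $(v,Q|_{t_l})$. By Step 1, the function
\[
F_\pi(Q)=\int_0^1\big(c(Q,m[Q])-c(Q_\pi,m[Q])\big)\,dv
\]
is continuous on $\cY$. Evaluated at $Q_j$, the rule $\pi$ lifts to an admissible deviation from $Q_j$. By \eqref{eq:pair}, $\E F_\pi(Q_j)\le\gap(Q_j)+\varrho(\beta)$, and hence $\int F_\pi\,d\bP^0\le\varrho(\beta)$. Continuous rules are dense in $L^1(dv\otimes\bP^0)$ among adapted rules, so this inequality holds for all of them. Rounding an arbitrary deviation from $Q_*$ and using \eqref{eq:pair} again, we obtain $\gap(Q_*)\le2\varrho(\beta)$. Letting $\beta\to0$ completes the proof.
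\end{proof}

\end{document}
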